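\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Zs}{Z_{\rm s}}
\newcommand{\Zf}{Z_{\rm f}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\atanh}{atanh}

\begin{document}

\title{Adaptive geometry in finite-connectivity Hopfield models:\\
exact solution at low temperature or high load}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We solve the Hopfield model with $p$ patterns on a slowly evolving sparse graph rigorously, for every real ratio $n>0$ of the neuron temperature $T$ to the graph temperature. The solution holds for $p\ge 3\max\{1,n\}$ and $T$ below a constant times $\sqrt p$. At high load this covers all temperatures at which the overlaps are of order one. We prove that at most one pattern condenses and that the replica-symmetric theory of Wemmenhove and Skantzos is exact, also for $n<1$. At high load the retrieval transition is continuous, and we locate it with a stretched-exponentially small error. Its temperature diverges as $(n/c)\sqrt{p/\log p}$, where $c/N$ is the bond fugacity. For integer $n$ we show that the replica- and sublattice-symmetric free energy is exact at all parameter values.
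\end{abstract}

\section{Introduction}

In many networks the links respond to the state of the nodes which they connect. If the links are much slower than the nodes, each set of variables equilibrates at its own temperature, and a graph is weighted by the $n$th power of the partition sum of its nodes \cite{CPS}. The exponent $n$ is the ratio of the two temperatures. It interpolates between quenched ($n\to0$) and annealed ($n=1$) disorder, and there is no reason for it to be an integer. Such partially annealed models remain in use in the theory of associative memory \cite{AABFR}.

Wemmenhove, Skantzos and Coolen \cite{WSC} applied this construction to the wiring of an extremely diluted Hopfield network. Wemmenhove and Skantzos \cite{WS} then treated finite connectivity, where the order parameter is a distribution of fields \cite{VB,WC}. They concluded from a numerical study of their equations that the storage capacity is unbounded for every $n>0$. Their calculation assumes an analytic continuation in $n$, replica symmetry (RS), and the condensation of a single pattern. They expected RS could fail for $n<1$ at low temperature or high load. For small $n$ this is just the region on which their conclusion rests.

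The rigorous results known to us do not settle the matter. Real moments of the partition sum were computed by Talagrand \cite{Tal07} for the Sherrington--Kirkpatrick model, while for diluted spin glasses they have been studied by heuristic cavity and replica methods \cite{Riv,PR}. For quenched sparse graphs, RS has been proved at high temperature or low connectivity \cite{GT,TalBook,BCS}, and the M\'ezard--Parisi formula has recently been proved for a class of models including even-spin glasses with symmetric couplings \cite{Pan,OAI}. The free energy of the fully connected Hopfield model has also been obtained \cite{Ali,CCM}. None of these results covers a sparse graph with Hebbian couplings which is reweighted by a non-integer power of its own partition sum.

Here we solve the model of \cite{WS} for every real $n>0$ at low temperature or high load, without any of the three assumptions. This proves that the capacity is unbounded. It also gives the position and the order of the retrieval transition at high load, and shows that the mean connectivity grows with the load. Our method is to condition on one configuration of the neurons, so that the graph becomes a perturbation of a planted graph \cite{Nis,ACO}. We control the perturbation with disagreement percolation \cite{vdB} and with a cavity contraction in the manner of \cite{TalBook}. We then show that it is small together with its derivatives. This last step is what separates pure states from mixtures up to the transition itself, where they are degenerate to second order.

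\section{Model definitions}

We consider $N$ neurons $\sigma_i=\pm1$ on a simple graph $G$ with $|G|$ bonds. Site $i$ carries a quenched vector $\xi_i\in\{-1,1\}^p$ of pattern components. We assume only that the sublattices $I_\xi=\{i\le N:\xi_i=\xi\}$ obey $|I_\xi|/N\to2^{-p}$, as they do almost surely for independent unbiased patterns. With $K=1/(cT)$, the partition sums of the fast and slow variables are \cite{WS}
\begin{equation}
\Zf(G)=\sum_\sigma\e^{E_G(\sigma)},\quad
E_G(\sigma)=K\!\sum_{(ij)\in G}\!\xi_i\cdot\xi_j\,\sigma_i\sigma_j,\quad
\Zs=\sum_G\Big(\frac cN\Big)^{|G|}\Zf(G)^n .
\end{equation}
The joint equilibrium distribution is
\begin{equation}
P(G,\sigma)=\Zs^{-1}(c/N)^{|G|}\,\Zf(G)^{n-1}\,\e^{E_G(\sigma)} .
\label{joint}
\end{equation}
The limit $N\to\infty$ is always taken first. To remove the global reversal symmetry, we define the \emph{state} of $\sigma$ as the Boltzmann distribution of a second configuration $\tau$ on the same graph, conditioned on $\tau\cdot\sigma\ge0$. Averages in this state are written $\bra\cdot\ket$. Uniform averages over $\{-1,1\}^p$ carry a subscript, and $\|f\|^2=\bra |f|^2\ket_\xi$.

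Let us recall the RS equation of \cite{WS}, written for the distribution $W$ of local magnetisations $v\in[-1,1]$. Let $J$ equal $1$ plus a sum of $p-1$ independent unbiased signs. Draw independently a Poisson number $k$ of mean $c$, copies $J_l$ of $J$, and values $v_l$ from $W$. The equation requires that, for all continuous $f$,
\begin{equation}
\int f\,{\rm d}W=\frac{\E[(F_++F_-)^nf(v_0)]}{\E(F_++F_-)^n},
\label{RS}
\end{equation}
where
\[
F_\pm=\prod_{l=1}^k[\cosh(KJ_l)\pm v_l\sinh(KJ_l)],\qquad v_0=\frac{F_+-F_-}{F_++F_-}.
\]
The order parameters $m$ and $q$ are the first and second moments of $W$. We will also need
\begin{equation}
t=\tanh(nK),\qquad D=c\cosh^p(nK),\qquad \lambda=Dt,\qquad \Gamma=D(1-t^2).
\end{equation}

To be precise, we will prove the following. For all real $c,n>0$ there are $\kappa_0,\kappa_1>0$, depending only on $c$ and $n$, such that (i)--(iv) below hold whenever
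\begin{equation}
p\ge3\max\{1,n\},\qquad 0<T\le\kappa_0\sqrt p .
\label{region}
\end{equation}
\begin{enumerate}
\item[(i)] Among the solutions of (\ref{RS}) with $q\ge1-\e^{-\kappa_1\Gamma}$ there is exactly one with the largest $m$. We call it $W$. Its overlap $m$ is continuous in $T$, and is the largest root of
\begin{equation}
m=\tanh(\lambda'm)\qquad\mbox{for some $\lambda'$ with }|\lambda'-\lambda|\le\e^{-\kappa_1\Gamma}.
\label{CW}
\end{equation}
\item[(ii)] With probability tending to one, one of the overlaps $N^{-1}\sum_i\xi_i^\mu\sigma_i$ equals $\pm m+o(1)$ and all others are $o(1)$. We call the corresponding $\pm\xi^\mu$ the recalled pattern (if $m=0$, any pattern will do).
\item[(iii)] In the state of $\sigma$, any fixed number of spins are asymptotically independent. In every sublattice, the empirical distribution of $\bra\tau_i\ket$ times the recalled pattern converges to $W$. Both statements hold in probability.
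\item[(iv)] With $v,v'$ drawn independently from $W$, the mean connectivity and the free energy are given by
\begin{align}
\bar c=\lim_{N\to\infty}\frac{2\,\E|G|}{N}&=c\,\E[\cosh(KJ)+vv'\sinh(KJ)]^n,
\label{cbar}\\
\lim_{N\to\infty}\frac1N\log\Zs&=c+\log\E(F_++F_-)^n-\frac{\bar c}2 .
\label{free}
\end{align}
\end{enumerate}

\section{Calculation of the free energy}

Except in section \ref{sec:integer} we assume (\ref{region}). Then $\Gamma=c\cosh^{p-2}(nK)\ge n^2/(6c\kappa_0^2)$, so we may take $\Gamma$ as large as we wish. The letters $C$ and $\kappa$ denote positive constants which depend only on $c$ and $n$ and may change from line to line. We put
\[
s=n-1,\qquad u=\max\{n/2,\,n-1/2\},\qquad \gamma=1/(3\max\{1,n\}).
\]
Since $u>\max\{s,0\}$, we can fix $\theta\in(1,2]$ with $\theta s\le u$. Three scales will appear:
\[
M=\exp(C\Gamma^{1-\gamma}),\qquad \delta=\exp(-\Gamma^{1-\gamma/2}),\qquad \epsilon=\exp(-\kappa\Gamma).
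\]
Here $\delta$ is fixed, while $M$ and $\epsilon$ change with $C$ and $\kappa$. Thus $M\delta\ll1$, $\epsilon\ll\delta^5$, and a product $M\epsilon$ is again an $\epsilon$. We have $\cosh(by)\le\cosh^{b^2}y$ for $b\ge1$, and $\cosh(by)\le\cosh^by$ for $0\le b\le1$. Together with $p\ge3\max\{1,n\}$ this gives
\begin{equation}
\bra\e^{CK|\xi\cdot\xi'|}\ket_{\xi'}\le M,\qquad
c\,\bra\e^{(n-2u)K\xi\cdot\xi'}\ket_{\xi'}\le C\Gamma^{1-\gamma}.
\label{kernel}
\end{equation}

Two remarks will be used throughout. First, in all graph ensembles below, inserting a bond multiplies the weight by $c/N$ times a factor between $\exp(\pm CK|\xi_i\cdot\xi_j|)$. The graph is therefore dominated by one with independent bonds and bounded mean degree. When finitely many sites are added, the ratios of weights are at most exponential in the number of new bonds. They are thus uniformly integrable, and events of vanishing probability can be discarded. Second, our limits hold along arbitrary sequences, and remain valid if the fugacity is $(c+o(1))/N$ at unchanged $K$. In particular they apply after finitely many sites have been removed.

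\subsection{The frozen approximation}

Let $\phi_\sigma(\xi)$ be the mean of $\sigma_i$ over $I_\xi$. We call this function the profile of $\sigma$. If $\Zf$ in (\ref{joint}) is replaced by its single term $\e^{E_G(\sigma)}$, the trace over graphs gives the weight
\begin{equation}
w(\sigma)=\prod_{i<j}\Big[1+\frac cN\e^{nx_{ij}}\Big],\qquad
x_{ij}=K\eta_i\cdot\eta_j,\qquad \eta_i=\sigma_i\xi_i .
\end{equation}
We call $\eta_i$ the type of site $i$. The kernel $c\,\e^{nK\xi\cdot\xi'}=D\prod_\mu(1+t\xi^\mu\xi'^\mu)$ has the monomials of degree $k$ as eigenfunctions, with eigenvalues $Dt^k$. Its part $c\cosh(nK\xi\cdot\xi')$ retains the even degrees, and its part $\Lambda=c\sinh(nK\xi\cdot\xi')$ the odd ones. By Stirling's formula, the sum of $w$ over configurations of profile $\phi$ is $\exp N[\log2+D/2+\Phi(\phi)+o(1)]$, where
\begin{equation}
\Phi(\phi)=\frac12\bra\phi\,\Lambda\phi\ket_\xi-\bra I(\phi)\ket_\xi,\qquad
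I(y)=\sum_{k\ge1}\frac{y^{2k}}{2k(2k-1)} .
\end{equation}

We need to know how strongly $\Phi$ favours a single pattern. The estimate is an elementary relative of the Friedgut--Kalai--Naor theorem \cite{FKN}. Write $\phi=\ell+g$, where $\ell=\sum_\mu\ell_\mu\xi^\mu$ is the projection onto linear functions. By symmetry we may suppose that $\ell_1\ge|\ell_\mu|$ for all $\mu$. Let $r=\|\phi\|$, and let $\phi^\circ=r\xi^1$ be the nearest pure profile of the same norm. The eigenvalues of $\Lambda$ and the convexity of $I(\sqrt y)-y^2/12$ give
\[
\Phi(\phi^\circ)-\Phi(\phi)\ge\tfrac12\Gamma t\|g\|^2+\tfrac1{12}\Var(\phi^2).
\]
On the other hand $\Var(\ell^2)=2\sum_{\mu\ne\nu}\ell_\mu^2\ell_\nu^2\ge2\|\ell\|^2(\|\ell\|^2-\ell_1^2)$, and $\|\phi^2-\ell^2\|=\|g(\phi+\ell)\|\le2\sqrt p\,\|g\|$. Hence
\[
r^2\|\phi-\phi^\circ\|^2\le2r^2(r^2-\ell_1^2)\le\Var(\ell^2)+4\|g\|^2\le2\Var(\phi^2)+12p\|g\|^2 .
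\]
If $\lambda\ge\frac12$ then $\Gamma t\ge\frac38$, as one sees by distinguishing $t\ge\frac12$ from $t<\frac12$. Also $p\le M$, because $nK\ge1/(2D)$ and $D\ge cp(nK)^2/2$. We obtain
\begin{equation}
\Phi(\phi^\circ)-\Phi(\phi)\ge M^{-1}\big(\|g\|^2+r^2\|\phi-\phi^\circ\|^2\big)\qquad(\lambda\ge\tfrac12).
\label{gap}
\end{equation}
If $\lambda<\frac12$ then $\Phi$ is concave, and
\begin{equation}
\Phi(0)-\Phi(\phi)\ge\|\phi\|^2/4\qquad(\lambda<\tfrac12).
\label{gap0}
\end{equation}
Put $\Delta(\phi)=\max\Phi-\Phi(\phi)$. Since $\|\phi-\phi^\circ\|\le2r\le2$, in both cases
\begin{equation}
\|\phi-\phi^\circ\|^4\le M\Delta(\phi).
\label{close}
\end{equation}
We call a profile \emph{good} if $\Delta(\phi)\le\delta^5$. A good profile lies within $\delta/2$ of a pure one.

\subsection{The fraction of reversed spins}

We describe $\tau$ by the set $A$ on which it differs from $\sigma$. Then $E_G(\tau)=E_G(\sigma)-2x(A)$, where $x(A)$ is the sum of $x_{ij}$ over the bonds with exactly one end in $A$. The partition sum of the state of $\sigma$ is
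\[
Y=\sum_{|A|\le N/2}\e^{-2x(A)}\ge1 .
\]
Let $\E_\sigma$ denote the average over independent bonds with odds $(c/N)\e^{nx_{ij}}$, and let $Q$ be this planted distribution reweighted by $Y^s$. As $Y\le\Zf\e^{-E_G(\sigma)}\le2Y$, we have, up to bounded factors,
\begin{equation}
\Zs P(\sigma)\asymp w(\sigma)\,\E_\sigma Y^s,\qquad P(G|\sigma)\asymp Q(G).
\label{tilt}
\end{equation}

Let $|A|=aN$ with $a\le\frac12$. Comparing the contributions of each pair of sites, we find
\[
\log\E_\sigma\e^{-2ux(A)}=\frac12\log\frac{w(\tau)}{w(\sigma)}
-\frac cN\sum_{i\in A,\,j\notin A}\big[\cosh(nx_{ij})-\e^{(n-2u)x_{ij}}\big]+o(N).
\]
Let $f(\xi)\in[0,1]$ be the density of $A$ in $I_\xi$. Up to $o(N)$, the $\cosh$ terms sum to at least $N[Da(1-a)-Dt^2\Var f]\ge N\Gamma a(1-a)$. By (\ref{kernel}) the exponential terms sum to at most $CN\Gamma^{1-\gamma}a$.

Next, let $h$ be the binary entropy function. For a uniformly chosen site $i$, the conditional entropies of $\sigma_i$ and of $\tau_i$ given $\xi_i$ differ by at most $h(a)$. Therefore $N^{-1}\log[w(\tau)/w(\sigma)]\le\Delta+h(a)+o(1)$, with $\Delta=\Delta(\phi_\sigma)$. The part $Y_a$ of $Y$ which comes from sets of size $aN$ obeys $Y_a^u\le\binom N{aN}^u\sum_{|A|=aN}\e^{-2ux(A)}$. Hence
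\begin{equation}
\frac1N\log\E_\sigma Y_a^u\le\frac\Delta2+\Big(u+\frac32\Big)h(a)-\frac{\Gamma a}3+o(1)
\le\frac\Delta2+\epsilon-\frac{\Gamma a}4+o(1),
\label{shell}
\end{equation}
where we used $h(a)-ya\le\log(1+\e^{-y})$. We sum over $a$, and use $Y\ge1$ and, for $s<0$, Jensen's inequality. The result is
\begin{equation}
-C(\Delta+\epsilon)-o(1)\le\frac1N\log\E_\sigma Y^s\le\frac\Delta2+\epsilon+o(1).
\label{rough}
\end{equation}
A profile loses $\Delta$ in the frozen approximation and regains at most $\Delta/2+\epsilon$. So, after a change of $\kappa$, profiles with $\Delta>\epsilon$ have exponentially small probability under $P$.

Now let the profiles converge to a good one. By (\ref{shell}) and Markov's inequality, the event $\sum_{a\ge\delta^5}Y_a>1/N$ has planted probability at most $\exp(-N\Gamma\delta^5/5)$ for large $N$. By (\ref{shell},\ref{rough}), the density of $Q$ has $L^\theta$ norm at most $\exp(CN\delta^5)$. Since $\Gamma$ is large, H\"older's inequality yields
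\begin{equation}
\E_Q\big\bra{\bf 1}(|A|\ge\delta^5N)\big\ket\to0 .
\label{frozen}
\end{equation}
The spins are thus nearly frozen. In what follows we compute the effect of the remaining fluctuations exactly.

\subsection{Cavity equations}

Let $\rho\ge0$ be a density of types relative to the uniform distribution, not necessarily normalised. Let $\pi=(\pi_\eta)$ be a family of probability distributions on $[0,1]$, with means $\bar z(\eta)$. They will describe the probability that a spin of type $\eta$ is reversed. We call $(\rho,\pi)$ \emph{admissible} if
\begin{equation}
\|\rho-1-r\eta^\mu\|\le\delta\ \mbox{ for some $\mu$ and some }|r|\le1,\qquad\|\rho\bar z\|\le\delta .
\label{adm}
\end{equation}
A new site of type $\eta$ receives a Poisson process of bonds $(\eta',z)$. Its intensity is $c\,2^{-p}\rho(\eta')\e^{nx}\pi_{\eta'}({\rm d}z)$, where $x=K\eta\cdot\eta'$. Labelling the bonds by $l$, we define
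\[
U_0=\prod_l[1-z_l+z_l\e^{-2x_l}],\quad U_1=\prod_l[z_l+(1-z_l)\e^{-2x_l}],
\]
and set $\Theta=(U_0+U_1)^s$ and $\zeta=U_1/(U_0+U_1)$. The cavity map $\cT$ is
\begin{equation}
(\cT\pi)_\eta(f)=\E[\Theta f(\zeta)]/\cN_\eta,\qquad\cN_\eta=\E\Theta .
\label{map}
\end{equation}

To estimate it, put $x^\pm=\max\{\pm x,0\}$ and
\[
B=\e^{2\sum_lx_l^-},\qquad L=\e^{2\sum_lx_l^+z_l},\qquad V=\prod_l[z_l+(1-z_l)\e^{-2x_l^+}]\le1 .
\]
Then $1/L\le U_0\le B$ and $U_1\le BV$. For admissible $(\rho,\pi)$, the Poisson generating function, the Cauchy--Schwarz inequality and (\ref{kernel}) give
\begin{equation}
\begin{aligned}
\log\E B^u&\le c\bra\rho\,\e^{(n-2u)x}\ket_{\eta'}\le C\Gamma^{1-\gamma},\\
\log\E L^C&\le c\bra\rho\bar z\,\e^{(n+2C)|x|}\ket_{\eta'}\le M\delta,\\
\log\E V&=-c\bra\rho(1-\bar z)\e^{nx}(1-\e^{-2x^+})\ket_{\eta'}\le-\kappa\Gamma .
\end{aligned}
\label{moments}
\end{equation}
In the last line we used $\e^{nx}(1-\e^{-2x^+})\ge\min\{1,2/n\}(\e^{nx}-1)$ and
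\[
c\bra(1+r\eta'^\mu)(\e^{nx}-1)\ket_{\eta'}=D+\lambda r\eta^\mu-c\ge\Gamma/2-c .
\]
Since $1/L\le U_0+U_1\le2B$, we have $\E\Theta^\theta\le M$ and, by Jensen's inequality, $\cN_\eta\ge1/M$. Moreover $\zeta\le\min\{1,BLV\}\le(BLV)^{\min\{u,1\}/3}$. Two applications of H\"older's inequality now show that
\begin{equation}
\E\zeta\le\epsilon,\qquad\E\Theta\zeta\le\epsilon .
\label{small}
\end{equation}
In particular the means of $\cT\pi$ are at most $\epsilon$, so $\cT$ preserves admissibility.

Let $d(\pi,\pi')$ be the largest Wasserstein-1 distance between $\pi_\eta$ and $\pi'_\eta$, and let $f$ be 1-Lipschitz with $f(0)=0$. We differentiate (\ref{map}) along the segment joining two admissible families $\pi$ and $\pi'$. With $\bar f$ the current value of (\ref{map}), the Poisson series gives the derivative
\[
\frac c{\cN_\eta}\Big\bra\rho\,\e^{nx}\int\E\big[\Theta^+(f(\zeta^+)-\bar f)\big]\,(\pi'_{\eta'}-\pi_{\eta'})({\rm d}z)\Big\ket_{\eta'} .
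\]
Here $\Theta^+$ and $\zeta^+$ include one extra bond $(\eta',z)$. This bond multiplies $U_0$ and $U_1$ by factors between $\e^{\pm2|x|}$, whose logarithmic derivatives in $z$ are bounded by $\e^{2|x|}$. Thus $|\partial_z\Theta^+|\le C\e^{C|x|}\Theta$ and $|\partial_z\zeta^+|\le C\e^{C|x|}\zeta$. As $|f(\zeta^+)|\le\zeta^+$ and $|\bar f|\le\epsilon$, the integrand has Lipschitz constant at most $\epsilon\,\e^{C|x|}$ in $z$, by (\ref{small}). The same differentiation applies to $\cN_\eta$, and we conclude that
\begin{equation}
d(\cT\pi,\cT\pi')\le\epsilon\,d(\pi,\pi'),\qquad
|\log\cN_\eta(\pi)-\log\cN_\eta(\pi')|\le M\,d(\pi,\pi').
\label{contract}
\end{equation}
For each $\rho$ as in (\ref{adm}) there is therefore a unique admissible fixed point $\pi^\rho$. We write $\cN_\eta[\rho]$ for the normalisation at this fixed point.

\subsection{Dependence on the profile}

We next bound the derivatives of $\log\cN_\eta[\rho]$ with respect to $\rho$. Start from $\pi^0$ concentrated at $z=0$, and put $\pi^k=\cT^k\pi^0$. At $\pi^0$ we have $\Theta=(1-\zeta)^{-s}$, so $|\Theta-1|\le C\zeta(1+\Theta)$ and $|\log\cN_\eta(\pi^0)|\le\epsilon$. Let $R_0=\log\cN_\eta(\pi^0)$ and $R_k=\log[\cN_\eta(\pi^k)/\cN_\eta(\pi^{k-1})]$. By (\ref{contract}),
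\begin{equation}
\log\cN_\eta[\rho]=\sum_{k\ge0}R_k(\rho),\qquad|R_k|\le\epsilon^{k+1}.
\label{series}
\end{equation}

Each term extends to complex $\rho$. If a complex measure $\nu$ is added to the intensity, the Poisson series for the average of $X=\Theta f(\zeta)$ becomes (cf.\ \cite{LP})
\[
\e^{-\int{\rm d}\nu}\sum_{j\ge0}\frac1{j!}\int\E[X\mbox{ with $j$ extra bonds}]\,{\rm d}\nu^{\otimes j}.
\]
For $|f|\le1$ this differs from $\E X$ by at most $\cN_\eta[\exp(2\int\e^{2|s||x|}{\rm d}|\nu|)-1]$. Suppose that $\rho$ is perturbed in the norm $\|\cdot\|$, and each $\pi_\eta$ in total variation, by at most $y\le1/M$. Then $\cT\pi$ (in total variation) and $\log\cN_\eta$ change holomorphically, and by at most $My$. By induction, $R_k$ is holomorphic and bounded by $M$ in a ball of radius $M^{-k-1}$ about each real $\rho$ allowed by (\ref{adm}). Cauchy's estimate bounds its fourth derivatives by $M^{k+1}$, with a larger $M$ independent of $k$.

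We now interpolate between this large bound and the small bound (\ref{series}). For a function $f$ on $[0,y]$, Taylor's formula at four equidistant points gives
\[
|f^{(j)}(0)|\le C\big(y^{-j}\sup|f|+y^{4-j}\sup|f^{(4)}|\big),\qquad j\le3 .
\]
Let $\rho\ge0$ lie within $\delta/2$ of the segment $\{1+r\eta^\mu:|r|\le1\}$. We apply the inequality to $R_k$ along a non-negative unit direction, with $y=\epsilon^{(k+1)/4}\le\delta/2$, so that (\ref{series}) remains valid. The derivatives of order at most three are then bounded by $C(M\epsilon^{1/4})^{k+1}$. Polarisation extends this to mixed derivatives along non-negative directions, and splitting into positive and negative parts extends it to all directions. Summing over $k$, we find on this convex set of densities
\begin{equation}
\big\|\partial_\rho^{\,j}\log\cN_\eta[\rho]\big\|\le\epsilon,\qquad j=0,1,2,3,
\label{smooth}
\end{equation}
in the multilinear norm induced by $\|\cdot\|$.

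\subsection{Replica symmetry}

Consider configurations whose profiles converge to a good $\phi$. Their types have the limiting density
\[
\rho_\phi(\eta)=1+\tfrac12[\phi(\eta)-\phi(-\eta)]\le2,
\]
which lies in the domain of (\ref{smooth}). Let $\omega_i$ be the indicator of $i\in A$, and let $z_i=\bra\omega_i\ket$.

We first show that reversed spins cannot form long paths. Remove a set $S$ of $k$ sites, with $k$ fixed, and mark the remaining system by a prime. The distribution $Q$ is obtained by drawing a graph from $Q'$, adding independently the planted bonds which touch $S$, and reweighting by $(Y/Y')^s$. With probability $1-o(1)$ the new bonds end at distinct sites $j\notin S$. For $i\in S$, form $U_0^i,U_1^i,V^i$ from the bonds of $i$, with the $\omega_j$ of their end points in place of the $z_l$. Form $B^i,L^i$ in the same way with the $z'_j$. The cut-off at $N/2$ is immaterial, by (\ref{frozen}) and because complementary sets have equal weight. Hence, up to $o(1)$,
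\begin{equation}
\frac Y{Y'}=\Big\bra\prod_{i\in S}(U_0^i+U_1^i)\Big\ket' .
\label{add}
\end{equation}
Jensen's inequality gives $\bra\prod_iU_0^i\ket'\ge\prod_i(1/L^i)$. Thus, again up to $o(1)$,
\[
\prod_i\frac1{L^i}\le\frac Y{Y'}\le\prod_i2B^i,\qquad
\Big\bra\prod_{i\in S}\omega_i\Big\ket\le\Big\bra\prod_iV^i\Big\ket'\prod_iB^iL^i .
\]
By (\ref{frozen}), the empirical distributions of $(\eta_j,\omega_j)$ and of $(\eta_j,z_j')$ are admissible with probability $1-o(1)$. Given the primed system, the bonds of different sites of $S$ are independent and asymptotically Poisson. The bounds (\ref{moments}) therefore multiply, and the H\"older argument which gave (\ref{small}) now gives
\begin{equation}
\E_Q\Big\bra\prod_{i\in S}\omega_i\Big\ket\le\epsilon^k+o(1),
\label{peierls}
\end{equation}
uniformly in $S$, with $\epsilon$ independent of $k$.

Draw $A^1,A^2$ independently from the state. If a path with $k$ bonds lies in $A^1\cup A^2$, then at least half of its sites lie in one of the two sets. Inserting the bonds of the path multiplies the joint weight of $(G,A^1,A^2)$ by at most $\prod(c/N)\e^{C|x_{ij}|}$. By (\ref{kernel}) these products sum to at most $M^k$ over the paths from a given site. So (\ref{peierls}) bounds the probability that such a path starts at a given site by
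\begin{equation}
M^k2^{k+2}\epsilon^{k/2}+o(1).
\label{paths}
\end{equation}

We now use the exchange argument of van den Berg \cite{vdB}. Let $f$ be a bounded function of the spins at finitely many sites other than $i$. Its covariance with $\omega_i$ is $\frac12\bra(\omega_i^1-\omega_i^2)(f^1-f^2)\ket$. By (\ref{frozen}) we may restrict to $|A^1\cup A^2|\le N/2$. Exchange the two copies on the connected component of $i$ in the set where they disagree. This is a weight-preserving involution, and it reverses the sign of the integrand unless the component contains a site of $f$. In that case either a site of $f$ is within distance $k$ of $i$, which has probability $o(1)$, or the event in (\ref{paths}) occurs. Letting $N\to\infty$ and then $k\to\infty$, we find that the covariance vanishes. By induction, for sets $S$ of any fixed size,
\begin{equation}
\sup_S\,\E_Q\Big|\Big\bra\prod_{i\in S}\omega_i\Big\ket-\prod_{i\in S}z_i\Big|\to0 .
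\label{factor}
\end{equation}

Let $\hat\pi_\eta$ be the empirical distribution of the $z_i$ at sites of type $\eta$, where $\rho_\phi(\eta)>0$. The other types do not enter $\cT$. Take $S$ to consist of two sites of type $\eta$. By (\ref{factor}) we may replace every $\omega_j$ in (\ref{add}) by $z_j'$. Up to $o(1)$ the reweighting is then $\prod_{i\in S}\Theta^i$, the added sites have $z_i=\zeta^i$, and $\hat\pi$ is unchanged. Conditional independence of the two sets of bonds implies, for continuous $f$,
\[
\E_Q\prod_{i\in S}\big[f(z_i)-(\cT\hat\pi)_\eta(f)\big]\to0 .
\]
Sites of equal type are exchangeable, so the left side equals $\E_Q[\hat\pi_\eta(f)-(\cT\hat\pi)_\eta(f)]^2+o(1)$. Thus $\hat\pi$ is an approximate fixed point, and it is admissible with probability $1-o(1)$. From (\ref{contract}), and from (\ref{add}) with $S=\{i\}$, we conclude that
\begin{equation}
\hat\pi_\eta\to\pi_\eta^{\rho_\phi}\ \mbox{ in probability},\qquad
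\frac{\E_\sigma Y^s}{\E_\sigma' Y'^s}-\cN_{\eta_i}[\rho_\phi]\to0 .
\label{conv}
\end{equation}
The second limit holds for a site of any type.

\subsection{Sublattice symmetry}

Changing one spin of $I_\xi$ from $-1$ to $1$ changes its type from $-\xi$ to $\xi$. By (\ref{conv}) this adds $2b(\phi)(\xi)+o(1)$ to $\log\E_\sigma Y^s$, where
\begin{equation}
b(\phi)(\xi)=\frac12\log\frac{\cN_\xi[\rho_\phi]}{\cN_{-\xi}[\rho_\phi]} .
\end{equation}
Let $\phi_y$, $0\le y\le1$, be a straight segment of good profiles. We can follow it to within $o(1)$ by $O(N)$ single spin changes. By (\ref{tilt}), the probabilities of attainable profiles converging to its end points obey
\begin{equation}
\frac1N\log\frac{P(\phi_1)}{P(\phi_0)}\to\Phi(\phi_1)-\Phi(\phi_0)+\int_0^1\bra b(\phi_y)(\phi_1-\phi_0)\ket_\xi\,{\rm d}y .
\label{ratio}
\end{equation}
By (\ref{smooth}), $b$ and its first three derivatives are at most $\epsilon$. The function $b(\phi)$ is odd in $\xi$. Uniqueness of the fixed point shows that $b(-\phi)=-b(\phi)$, and that $b$ commutes with permutations and sign changes of the pattern components. Consequently
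\[
b(r\xi^\mu)=\chi(r)\,\xi^\mu
\]
for an odd function $\chi$.

We need only consider profiles with $\Delta(\phi)\le\epsilon$. Suppose first that $\lambda\ge\frac12$. The segment from $\phi^\circ$ to $\phi$ is good, by (\ref{gap},\ref{close}) and because the Hessian of $\Phi$ is at most $\lambda$. Write $b=b_1+b_3$, with $b_1$ the linearisation at $\phi=0$.

The operator $b_1$ commutes with sign changes, so it is diagonal in the monomials. On linear functions it equals $\chi'(0)$. Its contribution to the integral in (\ref{ratio}) is therefore
\[
\tfrac12\bra g\,b_1g\ket_\xi-\tfrac12\chi'(0)\|g\|^2\le\epsilon\|g\|^2 .
\]
Since $b$ is odd, its second derivative vanishes at zero. The derivative of $b_3$ is hence at most $\epsilon r^2$ on the triangle with corners $0,\phi^\circ,\phi$, on which (\ref{smooth}) applies by convexity. Furthermore $b_3(\phi^\circ)$ is $\phi^\circ$ times a number of modulus at most $\epsilon r^2$. As the two profiles have equal norm, $\bra\phi^\circ(\phi-\phi^\circ)\ket_\xi=-\frac12\|\phi-\phi^\circ\|^2$. So $b_3$ contributes at most $\epsilon r^2\|\phi-\phi^\circ\|^2$. Comparison with (\ref{gap}) gives
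\begin{equation}
\lim_{N\to\infty}\frac1N\log\frac{P(\phi)}{P(\phi^\circ)}\le-(M^{-1}-\epsilon)\big(\|g\|^2+r^2\|\phi-\phi^\circ\|^2\big),
\end{equation}
which is negative unless $\phi$ is pure. Mixtures are excluded however small their amplitude.

Along the pure profiles $r\xi^\mu$, the derivative of (\ref{ratio}) with respect to $r$ is $r\,\Xi(r)$, where
\begin{equation}
\Xi(r)=\lambda+\frac{\chi(r)}r-\frac{\atanh r}r
\label{Xi}
\end{equation}
is extended to $r=0$ by continuity. The derivative of $\chi(r)/r$ is at most $\epsilon r$ in modulus, and that of $(\atanh r)/r$ is at least $2r/3$. Thus $\Xi$ decreases strictly to $-\infty$ on $[0,1)$. Let $m$ be its zero if $\Xi(0)>0$, and let $m=0$ otherwise. Then (\ref{CW}) holds with $\lambda'=\lambda+\chi(m)/m$.

This $m$ maximises $\lambda'r^2/2-I(r)$, so $\Delta(m\xi^\mu)\le\epsilon$. The good values of $r\ge0$ form an interval, since $\Phi(r\xi^\mu)$ is concave in $r^2$. By (\ref{ratio}), every other good $r\ge0$ is exponentially less probable than $m$. If instead $\lambda<\frac12$, then $m=0$ and the segment from $0$ to $\phi$ is good by concavity. The integral in (\ref{ratio}) is at most $\epsilon\|\phi\|^2$, so (\ref{gap0}) excludes every $\phi\ne0$.

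The profiles lie in a compact set, and only polynomially many in $N$ are attainable. Hence $\phi_\sigma$ approaches the set $\{\pm m\xi^\mu\}$ in probability, which proves (ii). Finally, each term in (\ref{series}) is continuous in $T$, and the series converges uniformly. So $\Xi(r)$ is continuous in $T$ for each $r\in(0,1)$, and by strict monotonicity $m$ is continuous too.

\subsection{Thermodynamic quantities for general $n$}

It remains to identify our fixed point with a solution of (\ref{RS}). Let $W$ be any distribution on $[-1,1]$ with mean $r\in(-1,1)$. Given $v$, draw a sign $\varsigma$ with mean $v$. Let $\pi^W_\eta$ be the distribution of $(1-\varsigma v)/2$ conditioned on $\varsigma=\eta^1$, and take $\rho=1+r\eta^1$. The pair $(r,\pi^W)$ determines $W$. Since $\bra\rho\bar z\ket_\eta=(1-q)/2$, the pair $(\rho,\pi^W)$ is admissible if $q\ge1-\delta^2$.

Consider a new site with $\eta^1=\varsigma$. Its bonds have total intensity $D+\lambda r\varsigma$. A bond to a site with variables $(\varsigma',v)$ has $x=K\varsigma\varsigma'J$, with $J$ independent of $(\varsigma',v)$ before the weighting by $\e^{nx}$. Substitution gives
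\[
U_0=\e^{-\sum_lx_l}F_\varsigma,\qquad U_1=\e^{-\sum_lx_l}F_{-\varsigma},\qquad\zeta=(1-\varsigma v_0)/2 .
\]
In the Poisson series each bond now carries a factor $\e^{(n-s)x}=\e^x$, whose average over $\varsigma'$ is $\cosh(KJ)+\varsigma v\sinh(KJ)$. These averages multiply to $F_\varsigma$, and we obtain
\begin{equation}
\E[\Theta f(\zeta)]=\e^{c-D-\lambda r\varsigma}\,
\E\Big[(F_++F_-)^n\,\frac{1+\varsigma v_0}2\,f\Big(\frac{1-\varsigma v_0}2\Big)\Big].
\end{equation}
The average on the right is that of (\ref{RS}). Let $W'$ be the distribution defined by the right side of (\ref{RS}), and $r'$ its mean. We have shown that
\[
\cT\pi^W=\pi^{W'},\qquad\atanh r'=\lambda r+\tfrac12\log(\cN_+/\cN_-),
\]
where the subscript of $\cN$ is the value of $\eta^1$. Therefore a distribution with $q\ge1-\delta^2$ solves (\ref{RS}) if and only if $\pi^W=\pi^\rho$ and $r\,\Xi(r)=0$. There is at most one such solution for each $r\in\{0,\pm m\}$, and none for other $r$. (Every solution has $|r|<1$, since $|v_0|<1$.)

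The solution with $r=m$ is supplied by the system itself. Label the recalled pattern as $+\xi^1$ and take $\rho=1+m\eta^1$. By uniqueness, $\pi^\rho_\eta$ depends on $\eta^1$ only. Put
\[
\varsigma_i=\xi_i^1\sigma_i,\qquad v_i=\xi_i^1\bra\tau_i\ket=\varsigma_i(1-2z_i).
\]
By (\ref{conv}) and the exchangeability of sites of equal type, the empirical distribution of $(\varsigma_i,v_i)$ has the same limit in every sublattice. Let $W$ be its $v$-marginal. We must check that in this limit $\varsigma$ has conditional mean $v$.

Draw $\tau$ from the state of $\sigma$. By (\ref{frozen}) the half-space $\tau\cdot\sigma\ge0$ has Boltzmann weight $\frac12+o(1)$, so $\sigma$ and $\tau$ are exchangeable up to $o(1)$ in total variation. Each of their states is concentrated within Hamming distance $\delta^5N$ of its centre, and hence in the intersection of the two half-spaces. The two states therefore coincide up to $o(1)$. By (\ref{factor}),
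\[
\frac1N\sum_i(\xi_i^1\tau_i-v_i)f(v_i)\to0
\]
in probability for continuous $f$, and the same holds for every pattern and sign. Exchanging the two configurations, we may replace $\tau$ by $\sigma$, which is the required property. Thus $\pi^W=\pi^\rho$, and $W$ solves (\ref{RS}) with mean $m$ and $1-q\le\epsilon$. In view of (\ref{tilt}) and (\ref{factor}), this proves (i) and (iii).

Inserting a bond $(ij)$ multiplies the weight of a graph by $c/N$ times the $n$th power of the Boltzmann average of $\exp(K\xi_i\cdot\xi_j\tau_i\tau_j)$. This function is even in $\tau$, so up to $o(1)$ it can be averaged in the state, where (iii) applies. For a uniformly chosen $j$, the variable $\xi_i^1\xi_j^1\,\xi_i\cdot\xi_j$ is asymptotically distributed as $J$ and independent of $v_j$, whatever $\xi_i$ is. Summing over pairs gives (\ref{cbar}).

For the free energy we use the scheme of Aizenman, Sims and Starr \cite{ASS}. The derivative of $\log\Zs$ with respect to the logarithm of the fugacity is $\E|G|$. Lowering the fugacity from $c/N$ to $c/(N+1)$ therefore changes $\log\Zs$ by $-\bar c/2+o(1)$. Adding site $N+1$ then multiplies $\Zf$ by $F_++F_-+o(1)$, by (iii). The trace over its bonds multiplies $\Zs$ by $\e^c\,\E(F_++F_-)^n+o(1)$, for every value of $\xi_{N+1}$. Summing these increments over $N$ gives (\ref{free}) and completes the proof of (iv).

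\subsection{Thermodynamic quantities for integer $n$}
\label{sec:integer}

For integer $n$, the two symmetry assumptions of \cite{WS} give the exact free energy for all $c$, $p$ and $T$. The corresponding statement on RS in the fully connected spin glass is classical \cite{HP}. Let $P_\xi$ be the distribution of the replicated spin $(\sigma^1,\ldots,\sigma^n)$ in $I_\xi$, with entropy $H(P_\xi)$. For $X\subset\{1,\ldots,n\}$ let $\phi_X(\xi)$ be its average of $\sigma^X=\prod_{a\in X}\sigma^a$. Tracing over graphs and counting configurations gives
\begin{equation}
\lim_{N\to\infty}\frac1N\log\Zs=\max_{\{P_\xi\}}\Big\bra H(P_\xi)+\frac12\sum_X\phi_X\,\Lambda_{|X|}\phi_X\Big\ket_\xi ,
\label{int}
\end{equation}
where $\Lambda_k$ has kernel $g_k(\xi\cdot\xi')$, with $g_k(y)=c\cosh^{n-k}(Ky)\sinh^k(Ky)$.

The monomials again diagonalise $\Lambda_k$. For even $k$ the kernel is non-negative, so the constants have the largest eigenvalue. For odd $k$ the constants have eigenvalue zero. Every other eigenvalue is an average of $\frac12[g_k(J)-g_k(J-2)]$ times a product of signs, and this product is empty for linear functions. Since $g_k$ is then increasing, the linear functions have the largest eigenvalue. In both cases the largest eigenvalue is $\lambda_k=\E g_k(J)>0$.

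Replacing $\Lambda_k$ by $\lambda_k$ in (\ref{int}) gives an upper bound in which the sublattices decouple. If $P_*$ solves the decoupled problem, the bound is attained by the condensed form $P_\xi(\sigma)=P_*(\xi^1\sigma)$. Linearising the squares, we find that (\ref{int}) equals the maximum of
\[
\Psi(y)=\log\sum_\sigma\exp\Big(\sum_X\lambda_{|X|}y_X\sigma^X\Big)-\frac12\sum_X\lambda_{|X|}y_X^2 ,
\]
and that any maximiser $y$ yields an optimal $P_*\propto\exp(\sum_X\lambda_{|X|}y_X\sigma^X)$.

The sum over $\sigma$ is a power series in $y$ with non-negative coefficients, so we may take $y\ge0$. The second Griffiths inequality \cite{KS} states that, for non-negative multi-spin couplings, any two spin products have non-negative covariance. The mixed second derivatives of $\Psi$ are thus non-negative, and $\Psi(y\vee y')+\Psi(y\wedge y')\ge\Psi(y)+\Psi(y')$. Hence the componentwise maximum of two maximisers is a maximiser. Taking the maximum over all replica permutations of one maximiser, we obtain a replica-symmetric one.

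\section{The phase diagram at high load}

For every $p\ge3\max\{1,n\}$ we have $\lambda\to\infty$ as $T\to0$, so that $m\to1$ by (\ref{CW}). There is therefore no critical capacity for any $c,n>0$, as predicted in \cite{WS}. Within (\ref{region}) the exact condition for retrieval is $\Xi(0)>0$, that is, $\lambda+\chi'(0)>1$.

Let us now keep $c$ and $n$ fixed and take $p$ large. Define $T_p$ by $\lambda=1$:
\begin{equation}
c\cosh^{p-1}\Big(\frac n{cT_p}\Big)\sinh\Big(\frac n{cT_p}\Big)=1 .
\label{line}
\end{equation}
With $y=n/(cT_p)$, taking logarithms gives $py^2/2\sim\log(1/y)$, so that
\begin{equation}
T_p\sim\frac nc\sqrt{\frac p{\log p}}\qquad(p\to\infty).
\end{equation}
This lies inside (\ref{region}) for large $p$. The same calculation shows that $\Gamma\ge\frac13\sqrt{p/\log p}$ whenever $\lambda\ge\frac12$. Since $\partial\log\lambda/\partial\log K\ge1$, equation (\ref{CW}) implies, for all sufficiently large $p$,
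\begin{equation}
\begin{aligned}
m>0&\quad\mbox{if }\ T\le T_p\big(1-\e^{-p^{1/3}}\big),\\
m=0&\quad\mbox{if }\ T_p\big(1+\e^{-p^{1/3}}\big)\le T\le\kappa_0\sqrt p .
\end{aligned}
\label{window}
\end{equation}
On both sides $q$ is close to one, so the transition is from retrieval to a spin-glass phase. It is continuous by (i). The first-order behaviour found numerically at moderate load in \cite{WS} therefore cannot persist at high load in equilibrium. A continuous transition at high load was also found, within RS, for extreme dilution \cite{WSC}. There the line saturates at $T=n$, which is what (\ref{line}) gives if $c\to\infty$ at fixed $p/c$. At finite $c$ it diverges instead.

No recall of order one is possible at the remaining temperatures $T>\kappa_0\sqrt p$. Here $K\le C/\sqrt p$. Given $\sigma$, the bonds at a site are therefore dominated by independent bonds of total mean at most $C$. Fix $\mu$, and pair off all but $o(N)$ sites so that the pattern vectors of partners differ in component $\mu$ only. Exchange the spins of two partners $i,j$, together with their labels in $G$. This changes each $E_G(\tau)$ by at most $2K(d_i+d_j)$, where $d_i,d_j$ are the degrees. Averaging over $G$, we see that $P(\sigma)$ changes by a factor of at most $\e^{CK}$. Conditioned on all other spins, $\sigma_i-\sigma_j$ thus has mean at most $CK$ in modulus. Azuma's inequality, applied to the sum over pairs, gives
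\begin{equation}
\max_\mu\Big|\frac1N\sum_i\xi_i^\mu\sigma_i\Big|\le\frac C{\sqrt p}
\end{equation}
with probability tending to one.

Finally we evaluate the connectivity in the region (\ref{region}). In (\ref{cbar}) we may replace $v$ and $v'$ by the signs $\varsigma$ and $\varsigma'$ drawn from them. The error is at most $M\,\E|v-\varsigma|=M(1-q)$, and therefore
\begin{equation}
|\bar c-D-\lambda m^2|\le\epsilon .
\end{equation}
In \cite{WS} the parameter $c$ is identified with the mean connectivity, following a calculation for extreme dilution \cite{WSC}. We see that at finite connectivity it is only a fugacity. At $T=T_p$ one has $\bar c\sim\sqrt{p/\log p}$, or equivalently $p\sim2\bar c^{\,2}\log\bar c$. The graph acquires more bonds as the load grows, but the ratio $p/\bar c$ at the onset of recall still diverges.

\section{Conclusions}

We have solved the adaptive finite-connectivity Hopfield model for every real replica dimension $n>0$, at low temperature or high load. In this region the slow graph is close to a graph planted around one configuration of the neurons. The fluctuations around that configuration do not percolate, and their effect on the free energy is small and smooth. It follows that replica symmetry holds, that at most one pattern condenses, and that the equation of \cite{WS} is exact. In particular, at fixed $n<1$ replica symmetry is unbroken at sufficiently low temperature or high load. This agrees with the non-monotonic stability line found for extreme dilution in \cite{WSC}. The retrieval line at high load is given by (\ref{line}) to the accuracy (\ref{window}).

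Some questions remain open. For non-integer $n$ we have not computed the free energy outside (\ref{region}), where the paramagnetic boundary lies and where replica symmetry may be broken for small $n$. We have not evaluated $\kappa_0$, and our estimates are not uniform as $n\to0$. We have also not shown that the narrow window left by (\ref{window}) contains only one transition point. Lastly, our results concern equilibrium. They do not decide whether the other patterns remain locally stable on a graph which has adapted to one of them.

\end{document}
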